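\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\CCC}{\mathscr{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\sD}{\mathrm{D}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\DAlg}{\mathrm{DAlg}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

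\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Exm}[Def]{Example}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem*{ThmA}{Theorem \ref{Thm:Affine}}
\newtheorem*{ThmB}{Theorem \ref{Thm:Connective}}
\newtheorem*{ThmC}{Theorem \ref{Thm:Points}}

\title[Existence and connectivity of derived Rees algebras]
{A short proof of the existence and connectivity of derived Rees algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben-Bassat and Hekking proved that, in any geometric context, the deformation space of an affine morphism is the spectrum of a possibly nonconnective algebra, and that this extended Rees algebra is connective for a closed immersion. We deduce both statements from the fact that reduction modulo an element is a cofiber. Reduction therefore preserves limits, which gives existence. It also raises homotopical degrees by at most one, which makes the extended Rees algebra of a closed immersion a retract of its own connective cover.

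The proof involves no cotangent complex, grading, filtration, Smith ideal or resolution, and no Rees algebra has to be computed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
A derived blow-up is built from an extended Rees algebra, whose spectrum is the deformation to the normal bundle. Hekking, Khan and Rydh describe this deformation as a Weil restriction along the origin of the affine line \cite{Hek,HKR}. Ben-Bassat and Hekking \cite{BH} carried the description over to geometry relative to any derived algebraic context, a setting which includes derived analytic geometry.

Their main theorem has two parts: the extended Rees algebra exists for every affine morphism, and it is connective for every closed immersion. This paper proves both parts directly from the universal property.

\subsection*{Main results}
Let $\CCC$ be a derived algebraic context, equipped with a topology that makes it a geometric context (\S\ref{Sec:Geometric}). For a stack $T$ over $\A^1$, let $T_0$ be its fiber over the origin. The deformation space $\sD_{X/Y}\to Y\times\A^1$ of $X\to Y$ has as $T$-points the $Y$-morphisms $T_0\to X$. Its quotient by $\Gm$ is written $\cD_{X/Y}$.

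\begin{ThmA}
If a morphism $X\to Y$ of $\CCC$-stacks is nonconnectively affine, then so are $\sD_{X/Y}\to Y\times\A^1$ and $\cD_{X/Y}\to Y\times[\A^1/\Gm]$.
\end{ThmA}

For affine morphisms of $\CCC_{\geq0}$-stacks this is \cite[Thm.~4.6]{BH}. The extension to nonconnective input is due to Gardner and Hekking \cite{GH}. The algebra with spectrum $\sD_{X/Y}$ is the \emph{extended Rees algebra} $\RR^\ext_{X/Y}$, and the second part is \cite[Thm.~4.22]{BH}:

\begin{ThmB}
The algebra $\RR^\ext_{X/Y}$ is connective whenever $X\to Y$ is a closed immersion of $\CCC_{\geq0}$-stacks.
\end{ThmB}

It follows that the blow-up $\Bl_XY$ is a $\CCC_{\geq0}$-stack (Corollary~\ref{Cor:Blowup}). In this corollary the complement of the irrelevant locus, which enters the definition of $\Proj$, is formed among $\CCC_{\geq0}$-stacks. This is necessary. If it is formed among all $\CCC$-stacks, as a literal reading of \cite{BH} prescribes, then the corollary fails for the origin in the plane (Example~\ref{Exm:Complement}). The two theorems above do not involve this choice.

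As a complement, we obtain the functor of points of the blow-up on connective algebras, as in \cite[Thm.~4.26(1),(2)]{BH}, without the covering hypothesis \cite[Assumption~4.25]{BH}. Here the empty family is understood to cover $\Spec 0$.

\begin{ThmC}
For a closed immersion $X\to Y$ there is an equivalence $\Bl_XY\simeq\cD_{X/Y}\setminus\cD_{X/X}$ of $\CCC_{\geq0}$-stacks.
\end{ThmC}

\subsection*{Synopsis}
Earlier proofs are discussed in \S\ref{Sec:History}. The substance of the argument is in \S\ref{Sec:Algebraic}, which treats a map of algebras. After recalling the geometric language in \S\ref{Sec:Geometric}, we deduce the theorems in \S\ref{Sec:Deformation}. The blow-up of the plane is examined in \S\ref{Sec:Examples}.

\subsection*{Notation \& conventions}
Categories are $\infty$-categories, all constructions are derived, and indexing is homological. Mapping spaces in a category $\mathscr{E}$ are written $\mathscr{E}(x,y)$. Size is handled by universes, as in \cite{BH}. We write $s$ for the coordinate called $t^{-1}$ there, and $\Spec$ for both the connective and the nonconnective spectrum.

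\section{The development of derived Rees algebras}
\label{Sec:History}

\subsection*{Weil restrictions}
In derived algebraic geometry, Hekking \cite{Hek} showed that the deformation space of a closed immersion is affine, extending the quasi-smooth case of Khan and Rydh \cite{KR}. The functor of points of the resulting blow-up is described in \cite{HKR}.

For a general context, Ben-Bassat and Hekking construct the extended Rees algebra on free algebras first, and extend it by colimits. Their proof of connectivity has four ingredients: the deformation to the normal bundle, a connectivity bound for the cotangent complex, generation of the Rees algebra in degree one, and a description of its degree zero part. None of them is used here. In particular we neither use nor reprove the deformation to the normal bundle \cite[Thm.~4.15]{BH}.

\subsection*{Ideals and filtrations}
A second approach views the Rees algebra as an adic filtration. Mao \cite{Mao} constructs it from compact projective generators for surjections of animated rings. Gardner and Hekking \cite{GH} work in any context. They identify maps of algebras with derived Smith ideals, that is, with algebras in a context of arrows (see also \cite{Mag}). They then pass to filtered algebras along morphisms of contexts, and compare the result with the deformation space.

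The two precedents closest to our proof are stated for derived rings. Antieau \cite[Def.~9.1]{Ant} defines Hodge-filtered infinitesimal cohomology, which is the Rees algebra in filtered form, as the left adjoint of $\mathrm{gr}^0$. Brantner, Magidson and Nuiten \cite[Def.~2.5]{BMN} define the adic filtration as a left adjoint on arrows of derived rings, and deduce that it preserves connective objects from a t-exactness property of the right adjoint.

\subsection*{Comparison with the present proof}
Proposition~\ref{Prop:Exists} is the ungraded form of Antieau's adjunction, and we claim no new idea for it. The advantage of the ungraded form is that the functor being corepresented is the deformation space itself, so no comparison with filtered objects is needed.

The main simplification is Proposition~\ref{Prop:Connective}. As in \cite{BMN}, we study the right adjoint. However, we only truncate algebras in $\CCC$, so we need no t-structure on arrows or on filtered objects, and no generators for surjections. Their place is taken by Lemma~\ref{Lem:Lift}, a form of the familiar lifting property of surjections against monomorphisms. To our knowledge, applying it to the universal point of the deformation space is new.

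\section{Algebraic contexts}
\label{Sec:Algebraic}

\subsection*{Recollection on derived algebras}
Let $\CCC$ be a derived algebraic context \cite[Def.~4.2.1]{Rak}, and let $\DAlg$ be its category of derived commutative algebras, which we call \emph{algebras}. Put $\DAlg_A\coloneqq\DAlg_{A/}$. We use the following foundational facts from \cite[\S4.2]{Rak}, see in particular Rem.~4.2.24 and Prop.~4.2.27 there.
\begin{enumerate}[label=(R\arabic*)]
\item The category $\CCC$ is stable and presentably symmetric monoidal. It has a t-structure for which $\CCC_{\geq0}$ contains the unit $\one$ and is closed under $\otimes$.
\item Both $\DAlg$ and its full subcategory $\DAlg_{\geq0}$ of connective algebras are presentable. The forgetful functor $\DAlg\to\CAlg(\CCC)$ is conservative and preserves limits and colimits. Thus limits and sifted colimits in $\DAlg_A$ are computed in $\CCC$, and pushouts are relative tensor products.
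\item The free algebra functor $\LSym\colon\CCC\to\DAlg$ preserves connective objects, and $\LSym(\one)$ is the discrete polynomial algebra $\one[s]$.
\end{enumerate}
We also use the adjoint functor theorem \cite[Cor.~5.5.2.9]{HTT}: a colimit-preserving functor between presentable categories has a right adjoint, and it has a left adjoint if it also preserves limits.

Two standard consequences will be needed. First, the inclusion $\DAlg_{\geq0}\subset\DAlg$ preserves colimits by (R1) and (R2), so it has a right adjoint. Mapping in from $\LSym(M)$, for $M\in\CCC_{\geq0}$, shows that this adjoint is $\tau_{\geq0}$ on underlying objects. Hence, if $A$ is connective and $Q\in\DAlg_A$, then $\tau_{\geq0}Q\to Q$ is a map of $A$-algebras.

Second, put $A[s]\coloneqq A\otimes\one[s]$. For a module or algebra $M$ over $A[s]$, put $M/s\coloneqq M\otimes_{A[s]}A$, where $s\mapsto0$. Tensoring the cofiber sequence $\one[s]\xrightarrow{s}\one[s]\to\one$ with $M$ over $\one[s]$ gives a natural equivalence
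\begin{equation}
\label{Eq:Cofiber}
M/s\simeq\cofib(s\colon M\to M).
\end{equation}

\subsection*{Surjections}
A \emph{surjection} is a map of connective algebras which is an epimorphism on $\pi_0$. Equivalently, its fiber is connective, or its cofiber lies in $\CCC_{\geq1}$.

\begin{Lem}
\label{Lem:Lift}
Let $A\to B$ be a surjection, and let $P\to Q$ be a map of $A$-algebras with cofiber in $\CCC_{\leq0}$. Then every map $B\to Q$ in $\DAlg_A$ lifts to a map $B\to P$ in $\DAlg_A$.
\end{Lem}

\begin{proof}
Form $B'\coloneqq B\times_QP$ in $\DAlg_A$, and let $K$ be the cofiber of the composite $p\colon\tau_{\geq0}B'\to B'\to B$. Since $B'\to B$ and $P\to Q$ have the same cofiber, there is a cofiber sequence
\[
\tau_{\leq-1}B'\to K\to\cofib(P\to Q),
\]
so $K\in\CCC_{\leq0}$. Since $A\to B$ factors through $p$, the map $p$ is a surjection, so $K\in\CCC_{\geq1}$. Hence $K\simeq0$ and $p$ is invertible. The lift is $B\xrightarrow{p^{-1}}\tau_{\geq0}B'\to P$.
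\end{proof}

\subsection*{Rees algebras: local case}

\begin{Prop}
\label{Prop:Exists}
For every algebra $A$, the functor
\[
\DAlg_{A[s]}\to\DAlg_A,\qquad Q\mapsto Q/s
\]
has a left adjoint, written $B\mapsto R^\ext_{B/A}$.
\end{Prop}

\begin{proof}
The functor is an extension of scalars, so it preserves colimits. It preserves limits by \eqref{Eq:Cofiber}, because limits of algebras are computed in $\CCC$, and cofibers commute with limits in a stable category. Now apply the adjoint functor theorem.
\end{proof}

\begin{Prop}
\label{Prop:Connective}
If $A\to B$ is a surjection, then $R^\ext_{B/A}$ is connective.
\end{Prop}

\begin{proof}
Put $E\coloneqq R^\ext_{B/A}$, and let $\eta\colon B\to E/s$ be the unit of the adjunction. As $A[s]$ is connective, the connective cover $\varepsilon\colon\tau_{\geq0}E\to E$ is a map of $A[s]$-algebras. Its cofiber $M$ lies in $\CCC_{\leq-1}$. The cofiber of $\varepsilon/s$ is $M/s$, which by \eqref{Eq:Cofiber} sits in a cofiber sequence
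\[
M\to M/s\to M[1],
\]
and so lies in $\CCC_{\leq0}$. By Lemma~\ref{Lem:Lift}, the map $\eta$ lifts along $\varepsilon/s$ to a map $B\to(\tau_{\geq0}E)/s$. The adjoint of the lift is a map $\sigma\colon E\to\tau_{\geq0}E$. Then $\varepsilon\sigma$ is adjoint to $\eta$, so $\varepsilon\sigma\simeq\id_E$. Thus $E$ is a retract of a connective object, and is connective.
\end{proof}

\section{Geometric contexts}
\label{Sec:Geometric}

\subsection*{Stacks}
We recall the definitions of \cite[\S3]{BH}. A \emph{geometric context} over $\CCC$ is a subcanonical topology on $\DAlg^\op$ for which $\tau_{\geq0}$ preserves covering families and $A\mapsto\Mod_A$ satisfies descent. Sheaves of spaces for this topology are \emph{$\CCC$-stacks}, and form a topos $\St_\CCC$.

Sheaves on $\DAlg_{\geq0}^\op$ are \emph{$\CCC_{\geq0}$-stacks}. They are regarded as $\CCC$-stacks through the embedding $W\mapsto W\circ\tau_{\geq0}$. This embedding preserves limits. It also preserves colimits, being left adjoint to restriction.

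\subsection*{Affineness}
A \emph{quasi-coherent algebra} on a stack $W$ is an object $\BB=(\BB_A)$ of $\lim_{\Spec A\to W}\DAlg_A$. Its relative spectrum is the stack $\Spec\BB\to W$ whose fiber over a point of $W(A)$ is $\DAlg_A(\BB_A,A)$. Morphisms of this form are \emph{nonconnectively affine}.

Suppose that $W$ is a $\CCC_{\geq0}$-stack. Then $\BB$ is \emph{connective} if $\BB_A$ is connective for all $\Spec A\to W$ with $A$ connective. In that case $\Spec\BB$ has the same points over $Q$ as over $\tau_{\geq0}Q$, so it is a $\CCC_{\geq0}$-stack, and $\Spec\BB\to W$ is called \emph{affine}. It is a \emph{closed immersion} if moreover $A\to\BB_A$ is a surjection for all such $A$.

For completeness we include the proof of the usual locality properties.

\begin{Lem}
\label{Lem:Local}
Let $f\colon V\to W$ be a morphism of $\CCC$-stacks.
\begin{enumerate}
\item The morphism $f$ is nonconnectively affine if and only if $V\times_W\Spec A$ is the spectrum of an algebra for every $\Spec A\to W$.
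\item If the pullback of $f$ along an effective epimorphism $W'\to W$ is nonconnectively affine, then so is $f$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The pullback of $\Spec\BB$ to $\Spec A$ is $\Spec\BB_A$. Conversely, suppose that all pullbacks of $V$ are spectra of algebras. By the Yoneda lemma these algebras form an object $\BB$ of $\lim\DAlg_A$, and $V$ has the functor of points of $\Spec\BB$.

(2) By (1) we may take $W=\Spec A$. Choose a covering family of $W$ whose members lift to $W'$, and let $\alpha\mapsto\Spec A_\alpha$ be the \v{C}ech diagram of their iterated fiber products. Write $V\times_W\Spec A_\alpha=\Spec B_\alpha$, and put $B\coloneqq\lim B_\alpha$. This limit is computed on modules, so descent for modules gives $B\otimes_AA_\alpha\simeq B_\alpha$. As $W\simeq\colim\Spec A_\alpha$ and colimits in a topos are universal, we get $V\simeq\colim\Spec B_\alpha\simeq\Spec B$.
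\end{proof}

\section{Deformation spaces, Rees algebras and blow-ups}
\label{Sec:Deformation}

\subsection*{Deformation spaces}
Put $\A^1\coloneqq\Spec\one[s]$, with the $\Gm$-action for which $s$ has degree $-1$.

\begin{Def}[{\cite[Def.~4.5]{BH}}]
\label{Def:Deformation}
For a morphism $X\to Y$ of $\CCC$-stacks, let $\cD_{X/Y}$ be the stack over $Y\times[\A^1/\Gm]$ whose $T$-points are the $Y$-morphisms
\[
T_0\coloneqq T\times_{[\A^1/\Gm]}B\Gm\longrightarrow X.
\]
Let $\sD_{X/Y}$ be its pullback to $Y\times\A^1$.
\end{Def}

This is a stack because $T\mapsto T_0$ preserves colimits. If $T=\Spec Q$ lies over $\A^1$, then $T_0=\Spec(Q/s)$.

\subsection*{Rees algebras: global case}

\begin{Thm}
\label{Thm:Affine}
If a morphism $X\to Y$ of $\CCC$-stacks is nonconnectively affine, then so are $\sD_{X/Y}\to Y\times\A^1$ and $\cD_{X/Y}\to Y\times[\A^1/\Gm]$.
\end{Thm}

\begin{proof}
Take a point $(y,a)\colon\Spec A\to Y\times\A^1$, and let $\Spec B$ be the pullback of $X$ along $y$. The pullback of $\sD_{X/Y}$ along $y\times\id\colon\Spec A[s]\to Y\times\A^1$ sends an $A[s]$-algebra $Q$ to $\DAlg_A(B,Q/s)$. By Proposition~\ref{Prop:Exists}, it is $\Spec R^\ext_{B/A}$. Hence the pullback of $\sD_{X/Y}$ along $(y,a)$ is the spectrum of
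\begin{equation}
\label{Eq:Value}
R^\ext_{B/A}\otimes_{A[s]}A,\qquad\text{where }s\mapsto a.
\end{equation}
Lemma~\ref{Lem:Local}(1) gives the first claim. The second follows from Lemma~\ref{Lem:Local}(2), applied to the effective epimorphism $Y\times\A^1\to Y\times[\A^1/\Gm]$.
\end{proof}

Let $\RR^\ext_{X/Y}$ be the quasi-coherent algebra with spectrum $\sD_{X/Y}$.

\begin{Thm}
\label{Thm:Connective}
The algebra $\RR^\ext_{X/Y}$ is connective whenever $X\to Y$ is a closed immersion of $\CCC_{\geq0}$-stacks.
\end{Thm}

\begin{proof}
If $A$ is connective in the preceding proof, then $A\to B$ is a surjection. By Proposition~\ref{Prop:Connective}, the algebra $R^\ext_{B/A}$ is connective, and hence so is \eqref{Eq:Value}. These are the values of $\RR^\ext_{X/Y}$ as an algebra on $Y$ and on $Y\times\A^1$, respectively.
\end{proof}

This completes the proof of the main theorem. The rest of the paper concerns its consequences for blow-ups.

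\subsection*{Blow-ups}
From now on, $X\to Y$ is a closed immersion of $\CCC_{\geq0}$-stacks. The definition of the blow-up presupposes the dictionary between $\Gm$-actions and $\Z$-gradings \cite[Prop.~2.25]{BH}, which we have not needed so far. Under it, $\RR^\ext_{X/Y}$ is a graded algebra on $Y$. Let $\RR$ be its part of nonnegative degree, with its projection $\RR\to\RR_0$.

For a morphism $V\to W$ of $\CCC_{\geq0}$-stacks, let $W\setminus V$ be the $\CCC_{\geq0}$-stack whose points on a connective affine $T$ are the maps $T\to W$ with $T\times_WV$ empty.

\begin{Cor}
\label{Cor:Blowup}
The stacks $\Spec\RR$ and $\Spec\RR_0$ are $\CCC_{\geq0}$-stacks, and so is the blow-up
\[
\Bl_XY\coloneqq\Proj\RR=[(\Spec\RR\setminus\Spec\RR_0)/\Gm].
\]
\end{Cor}

\begin{proof}
As modules, $\RR$ and $\RR_0$ are summands of $\RR^\ext_{X/Y}$, so they are connective by Theorem~\ref{Thm:Connective}. The quotient is a colimit of products of $\CCC_{\geq0}$-stacks, and hence is a $\CCC_{\geq0}$-stack.
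\end{proof}

\subsection*{Virtual Cartier divisors}
A $T$-point of $\cD_{X/Y}$ is a virtual Cartier divisor $T_0\to T$ with a commutative square to $X\to Y$. A lift to $\cD_{X/X}=X\times[\A^1/\Gm]$ is a diagonal $T\to X$ of this square. The divisor is called \emph{strict} if no base change to a nonempty $T'\to T$ admits such a diagonal. So the next theorem says that $\Bl_XY$ classifies strict virtual Cartier divisors. As is implicit in \cite{BH}, we take the empty family to cover $\Spec0$, so that $\Spec Q$ is empty exactly when $Q\simeq0$.

\begin{Thm}
\label{Thm:Points}
For a closed immersion $X\to Y$ there is an equivalence $\Bl_XY\simeq\cD_{X/Y}\setminus\cD_{X/X}$ of $\CCC_{\geq0}$-stacks.
\end{Thm}

\begin{proof}
Put $U\coloneqq\Spec\RR\setminus\Spec\RR_0$. We show that the equivariant map $\sD_{X/Y}\to\Spec\RR$ is invertible over $U$, and that the preimage of $U$ is $\sD_{X/Y}\setminus\sD_{X/X}$. The theorem then follows by dividing by $\Gm$. Both claims can be checked after base change to connective affines over $Y$, so let $X\to Y$ correspond to a surjection $A\to B$. Put $E\coloneqq R^\ext_{B/A}$ and $R\coloneqq E_{\geq0}$, where subscripts refer to the grading.

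Let $Q$ be an $R$-algebra with $Q\otimes_RR_0\simeq0$. The $R$-module $E$ is the colimit of
\[
R=E_{\geq0}\to E_{\geq-1}\to E_{\geq-2}\to\cdots.
\]
Each successive cofiber is a graded $R$-module concentrated in one degree. It is therefore restricted from $R_0$, and killed by $Q\otimes_R(-)$. Hence $Q\simeq Q\otimes_RE$, which is the first claim.

The map $\sD_{X/X}\to\sD_{X/Y}$ is given by the graded map $E\to B[s]$ adjoint to $\id_B$. The second claim thus says that, for a connective $E$-algebra $Q$,
\[
Q\otimes_RR_0\simeq0\quad\Longleftrightarrow\quad Q\otimes_EB[s]\simeq0.
\]
Since $B[s]$ vanishes in positive degrees, $R\to B[s]$ factors through $R_0$. So the algebra on the left maps to the one on the right, which proves the forward implication.

For the converse, put $K\coloneqq\pi_0(E\otimes_RR_0)$. This is the quotient of $\pi_0E$ by the ideal generated by its positive part, so $K_1\simeq0$ and $(K/s)_0\simeq K_0$. By Definition~\ref{Def:Deformation} for $T=[\Spec K/\Gm]$, graded $A[s]$-algebra maps $E\to K$ are the same as $A$-algebra maps $B\to(K/s)_0\simeq K_0$. These are also the same as graded $A[s]$-algebra maps $B[s]\to K$, compatibly with $E\to B[s]$. Hence $E\to K$ factors through $B[s]$. If $Q\otimes_EB[s]\simeq0$, it follows that
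\[
\pi_0(Q\otimes_RR_0)\simeq\pi_0(Q\otimes_EK)\simeq0.
\]
A connective algebra with vanishing $\pi_0$ is zero, so $Q\otimes_RR_0\simeq0$.
\end{proof}

\section{Examples}
\label{Sec:Examples}
Take $\CCC=\Mod_\Z$, with the \'etale topology of \cite[\S5]{BH}.

\begin{Exm}
Let $A=\Z[x,y]$ and $B=A/(x,y)$. An $A$-algebra map $B\to Q/s$ is a pair of nullhomotopies of $x$ and $y$ in $Q/s$. By \eqref{Eq:Cofiber}, this is a pair of lifts of $x$ and $y$ along $s\colon Q\to Q$. Hence
\[
E\coloneqq R^\ext_{B/A}\simeq A[s,u,v]/(su-x,\,sv-y)\simeq\Z[s,u,v],
\]
with $u$ and $v$ of degree $1$. This is the classical extended Rees algebra.
\end{Exm}

\begin{Exm}
\label{Exm:Complement}
We show that the complement in Corollary~\ref{Cor:Blowup} cannot be formed among all $\CCC$-stacks. Keep the notation above and put $R\coloneqq E_{\geq0}$. For any algebra $Q$, connective or not, let $U^\nc(Q)$ be the space of maps $R\to Q$ with $Q\otimes_RR_0\simeq0$. Consider the derived fiber product
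\[
Q\coloneqq E[u^{-1}]\times_{E[(uv)^{-1}]}E[v^{-1}],
\]
which has $\tau_{\geq0}Q\simeq E$. Since $u$ and $v$ vanish in $R_0$, the map $R\to Q$ lies in $U^\nc(Q)$. Its unique lift $R\to E$ does not lie in $U^\nc(E)$, because $E\otimes_RR_0$ maps to $\Z[s]$. So $U^\nc(\tau_{\geq0}Q)\to U^\nc(Q)$ is not an equivalence, and $U^\nc$ is not a $\CCC_{\geq0}$-stack. Neither is $[U^\nc/\Gm]$, since $U^\nc$ is the fiber of $[U^\nc/\Gm]\to B\Gm$.
\end{Exm}

\end{document}
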